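# Field independence of persistence diagrams by rank–nullity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obayashi and Yoshiwaki characterized the finite filtrations whose persistence diagrams do not depend on the coefficient field, in terms of torsion in relative integral homology. We deduce both directions of their theorem from one numerical identity. Its proof uses only rank–nullity and the diagonalization of an integer matrix. The identity needs no freeness hypothesis and gives the exact change in each persistent Betti number. We also obtain short proofs of their algorithmic test and their convexity inequality.

## 1. Introduction

Let $\emptyset=X_0\subset X_1\subset\dots\subset X_N$ be a filtration of a finite simplicial, cubical or cell complex by subcomplexes. Any number of cells may enter at each step. This also covers real-indexed filtrations of a finite complex, since they have finitely many distinct stages. Homology is integral unless coefficients are shown, and $H_{-1}=0$. For a field $k$, let $D_q(k)$ be the persistence diagram in degree $q$.

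**Theorem 1.** *For each $q\ge0$, the following are equivalent.*

- **(a)** *$D_q(k)$ is the same for every field $k$.*
- **(b)** *The groups $H_{q-1}(X_n)$ and $H_q(X_n,X_m)$ are free for all $0\le m\le n\le N$.*

*Consequently, $D_0(k),\dots,D_M(k)$ are all independent of $k$ if and only if $H_q(X_n,X_m)$ is free for all $m\le n$ and all $q\le M$.*

This contains the main theorem of Obayashi and Yoshiwaki [OY], namely Theorems 2 and 3 and Corollary 3 of the arXiv version. In the direction (a)⇒(b), they assume that the groups $H_{q-1}(X_n)$ are free. Here that is part of the conclusion.

### Previous work

The proof in [OY] passes through the cokernels of the maps $H_q(X_m)\to H_q(X_n)$. It has three parts.

1. Two propositions, one for each direction, use the long exact sequence of a pair to compare freeness of these cokernels with freeness of relative homology.
2. The universal coefficient theorem and its naturality identify the maps over $k$ with the integral maps tensored with $k$. In the direction (a)⇒(b), a separate application first shows that $H_q(X_n)$ is free.
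3. The Smith normal form of each integral map relates its cokernel to its rank over $k$.

The statement for all $q\le M$ then follows by induction on $q$.

Luo and Henselman-Petrusek [LH1] condense the first part into one short exact sequence, and cite [OY] for the field-independence theorem itself. The simplest earlier proof I know is the one above with this abbreviation. They also show that, when the absolute groups in degrees $q-1$ and $q$ are free, field independence is equivalent to the existence of an interval decomposition over $\mathbb Z$. In [LH2] they extend this to infinite index sets.

Dey and Tinarrage [DT] give an efficient test of field independence for arbitrary finite simplicial filtrations. For simplex-wise filtrations, under an additional assumption, they also describe how three kinds of torsion alter the bars.

### What is new

The contribution of this note is a simpler proof of Theorem 1. For a finitely generated abelian group $G$ and a prime $p$, put
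$$t_p\,G=\dim_{\mathbb F_p}\{g\in G: pg=0\},$$
and put $t_0\,G=0$. Thus $G$ is free if and only if $t_p\,G=0$ for all primes $p$. The proof rests on the following identity.

**Theorem 2.** *Let $A$ be a subcomplex of a finite complex $X$, and let $\beta(k)$ be the rank of $H_q(A;k)\to H_q(X;k)$. If $k$ has characteristic $p\ge 0$, then*
$$\boxed{\;\beta(k)-\beta(\mathbb Q)=t_pH_{q-1}(A)+t_pH_q(X)-t_pH_q(X,A).\;}\tag{1}$$

Of the tools in the three parts above, we keep only the Smith normal form, which we apply to boundary matrices. Chain groups are always free, so no freeness has to be established beforehand. The long exact sequence, the universal coefficient theorem and the induction are not needed, and one computation gives both directions.

The ingredients are classical. Reading torsion from a diagonalized boundary matrix is the textbook method [Mu, §11]. Reading persistence from ranks of blocks of the boundary matrix is the idea of the pairing uniqueness lemma [CEM]. Submatrices of the boundary matrix are linked to relative torsion in [DHK]. The case $A=X$ of (1) is the usual formula for mod $p$ Betti numbers, and the three groups in (1) are those whose effects are separated in [DT]. I am not aware of an earlier statement of (1), or of a proof of Theorem 1 along these lines.

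## 2. The proof

We use the Smith normal form in its weak form: a homomorphism between free abelian groups of finite rank has a diagonal matrix in suitable bases.

Write $C_j$, $Z_j$, $B_j$ for cellular chains, cycles and boundaries. The relative chain complex $C(X,A)=C(X)/C(A)$ has as a basis the cells of $X$ that are not in $A$.

### Proof of Theorem 2

**Step 1: a dimension count.** In this step all coefficients are in $k$. The number $\beta(k)$ is the rank of $Z_q(A)\to H_q(X)$. Since boundaries are cycles, the kernel of this map is $C_q(A)\cap B_q(X)$. This is also the kernel of the surjection $B_q(X)\to B_q(X,A)$, so it has dimension $\dim B_q(X)-\dim B_q(X,A)$. Also $\dim Z_q(A)=c-\dim B_{q-1}(A)$, where $c$ is the number of $q$-cells of $A$. Hence
$$\beta(k)=c-\dim B_{q-1}(A;k)-\dim B_q(X;k)+\dim B_q(X,A;k).\tag{2}$$

**Step 2: how each term depends on $k$.** Let $C$ be any of the integral complexes $C(A)$, $C(X)$, $C(X,A)$. We claim that
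$$\dim B_j(C;k)=\dim B_j(C;\mathbb Q)-t_pH_j(C).\tag{3}$$

Diagonalize $\partial\colon C_{j+1}\to C_j$ over $\mathbb Z$, with nonzero diagonal entries $d_1,\dots,d_r$. On passing from $\mathbb Q$ to $k$, the rank drops by the number of $d_i$ divisible by $p$. This number is $t_p(C_j/B_j)$, because the torsion subgroup of $C_j/B_j$ is $\bigoplus_i\mathbb Z/d_i$. Moreover,
$$H_j=Z_j/B_j\ \text{ and }\ C_j/B_j\ \text{ have the same torsion subgroup.}\tag{4}$$
Indeed, if $ax\in B_j$ for an integer $a\ne0$, then $a\,\partial x=0$, so $\partial x=0$ because $C_{j-1}$ is free. This proves (3).

Substituting (3) into (2) gives (1). ∎

### Proof of Theorem 1

Let $\beta^{m,n}(k)$ be the rank of $H_q(X_m;k)\to H_q(X_n;k)$. By definition, $D_q(k)$ lists the intervals $[b,d)$ in the interval decomposition of $H_q(X_\bullet;k)$ [ZC]. So $\beta^{m,n}(k)$ counts the intervals with $b\le m\le n<d$. Conversely, by inclusion–exclusion, a finite interval $[b,d)$ has multiplicity
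$$\beta^{b,d-1}-\beta^{b-1,d-1}-\beta^{b,d}+\beta^{b-1,d},$$
and $[b,\infty)$ has multiplicity $\beta^{b,N}-\beta^{b-1,N}$. Thus the diagram and the ranks determine each other.

By (1), condition (a) is therefore equivalent to
$$t_pH_{q-1}(X_m)+t_pH_q(X_n)=t_pH_q(X_n,X_m)\qquad\text{for all primes $p$ and all } m\le n.\tag{5}$$

If (b) holds, every term of (5) is zero, since $H_q(X_n)=H_q(X_n,X_0)$.

Conversely, suppose that (5) holds. For $m=n$ its right side is zero, so $t_pH_{q-1}(X_n)=t_pH_q(X_n)=0$ for every $n$. Then the left side of (5) is zero for all $m\le n$, and hence so is the right side. This is (b).

For the last assertion, combine the conditions (b) for $q=0,\dots,M$. Those on $H_{q-1}(X_n)$ are redundant, because $H_{q-1}(X_n)=H_{q-1}(X_n,X_0)$ and $H_{-1}=0$. ∎

### Remarks

1. The argument treats each prime separately. It shows that $D_q(\mathbb F_p)=D_q(\mathbb Q)$ if and only if none of the groups in (b) has an element of order $p$. By (1), the diagram depends only on the characteristic of $k$. So it makes no difference if (a) is restricted to the fields $\mathbb Q,\mathbb R,\mathbb C,\mathbb F_p$, as in [OY].

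2. Each term of (1) can occur alone. With $p=2$:

| $(X,A)$ | $q$ | the one group in (1) with torsion | $\beta(\mathbb Q)$ | $\beta(\mathbb F_2)$ |
|---|---|---|---|---|
| $(\mathbb{RP}^2,\mathbb{RP}^2)$ | 2 | $H_{q-1}(A)$ | 0 | 1 |
| $(\mathbb{RP}^2,\mathbb{RP}^1)$ | 1 | $H_q(X)$ | 0 | 1 |
| (Möbius band, its boundary) | 1 | $H_q(X,A)$ | 1 | 0 |

## 3. The other two theorems of Obayashi and Yoshiwaki

The proof of the main theorem is complete. This section applies (4) and (1) to Theorems 4 and 5 of [OY].

### The unit-pivot test

As in [OY], assume for this test that each $X_n\setminus X_{n-1}$ is a single cell. Let $\Delta$ be the matrix of $\partial\colon C_{q+1}(X_N)\to C_q(X_N)$, with rows and columns labelled and ordered by the entry times of the cells. The *pivot* of a nonzero column is its last nonzero entry.

The test processes the columns from left to right.

- While the current column has its pivot in the same row as the pivot of an earlier column, subtract the multiple of that earlier column which cancels it.
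- If the resulting column is nonzero and its pivot is not $\pm1$, stop and reject.

If no column is rejected, the test accepts.

Each subtraction moves the pivot up or makes the column zero, so the test terminates. Earlier pivots are $\pm1$, so all multipliers are integers. The column operations are an initial segment of those of the standard persistence algorithm over $\mathbb Q$, so the test costs no more than that algorithm, apart from one comparison per column.

**Proposition 3.** *The test accepts if and only if $H_q(X_n,X_m)$ is free for all $m\le n$. If it rejects at a pivot $a$ in row $i$ and column $n$, then the torsion subgroup of $H_q(X_n,X_{i-1})$ is $\mathbb Z/a$.*

*Proof.* For a matrix $R$, let $R[m,n]$ be the block with row labels $>m$ and column labels $\le n$. Apart from zero rows and columns, $\Delta[m,n]$ is the boundary matrix of $(X_n,X_m)$. Adding an integer multiple of a column to a later column does not change the integer column span of any such block. So, by (4), $H_q(X_n,X_m)$ has the same torsion as $\operatorname{coker}R[m,n]$, where $R$ is the matrix at the end of the test.

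Integer columns with pivots $\pm1$ in distinct rows, together with the standard vectors $e_l$ of the remaining rows, form a $\mathbb Z$-basis. Indeed, they can be arranged into a triangular matrix with diagonal entries $\pm1$.

If the test accepts, the nonzero columns of each $R[m,n]$ have pivots $\pm1$ in distinct rows. They are part of a basis, so the cokernel is free.

Suppose it rejects at position $(i,n)$. Then $i<n$, since column $n$ is the boundary of a chain in $X_n$. The last column of $R[i-1,n]$ is $ae_i$. Its other nonzero columns have pivots $\pm1$ in distinct rows different from $i$, so together with $e_i$ they are part of a basis. The cokernel is therefore the direct sum of $\mathbb Z/a$ and a free group, and $|a|\ge2$. ∎

Columns of different dimensions never interact in the reduction. So Algorithm 2 of [OY] amounts to running this test for $q=0,\dots,M$, and Proposition 3 proves its correctness.

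### The convexity inequality

Now index the filtration by $s\in[0,\infty)$, with the $i$th stage occupying $[s_i,s_{i+1})$, where $0=s_0<\dots<s_N<s_{N+1}=\infty$. The inequality of [OY] follows from an exact formula for the difference of its two sides.

**Proposition 4.** *Suppose that all $H_{q-1}(X_s)$ and $H_q(X_s)$ are free, and that $H_q$ of the final stage is zero. Let $p$ be a prime, and let $f\in C^2[0,\infty)$ satisfy $f(0)=0$. Then*
$$\sum_{[b,d)\in D_q(\mathbb R)}f(d-b)-\sum_{[b,d)\in D_q(\mathbb F_p)}f(d-b)=\iint_{0\le s\le u}f''(u-s)\;t_pH_q(X_u,X_s)\,ds\,du .$$
*In particular, the left side is nonnegative when $f$ is convex. When $f$ is strictly convex, it is zero if and only if $D_q(\mathbb R)=D_q(\mathbb F_p)$.*

*Proof.* Under these hypotheses, (1) gives
$$\beta^{s,u}(\mathbb R)-\beta^{s,u}(\mathbb F_p)=t_pH_q(X_u,X_s).\tag{6}$$
The final stage has no homology in degree $q$ over $\mathbb Q$, and hence by (1) none over any field. So all intervals are finite. Taylor's formula gives
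$$f(d-b)=f'(0)(d-b)+\iint_{b\le s\le u<d}f''(u-s)\,ds\,du .$$
Summing over $D_q(k)$, we get
$$\sum f(d-b)=f'(0)\int_0^\infty\beta^{s,s}(k)\,ds+\iint_{0\le s\le u}f''(u-s)\,\beta^{s,u}(k)\,ds\,du .$$
Subtract the case $k=\mathbb F_p$ from the case $k=\mathbb R$ and use (6). The single integrals cancel, which leaves the stated formula.

If $f$ is convex, then $f''\ge0$ and the integral is nonnegative. If the diagrams differ, (6) is positive on some rectangle $[s_m,s_{m+1})\times[s_n,s_{n+1})$ with $m<n$. For strictly convex $f$, the continuous function $f''$ does not vanish identically on any open interval, so the integral is then positive. ∎

## References

- **[CEM]** D. Cohen-Steiner, H. Edelsbrunner, D. Morozov, *Vines and vineyards by updating persistence in linear time*, Proc. 22nd Symposium on Computational Geometry (2006), 119–126.
- **[DHK]** T. K. Dey, A. N. Hirani, B. Krishnamoorthy, *Optimal homologous cycles, total unimodularity, and linear programming*, SIAM J. Comput. 40 (2011), 1026–1044.
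- **[DT]** T. K. Dey, R. Tinarrage, *Computing integral persistence efficiently*, arXiv:2611.35324 (2026).
- **[LH1]** J. Luo, G. Henselman-Petrusek, *Interval decomposition of persistence modules over a principal ideal domain*, arXiv:2310.07971.
- **[LH2]** J. Luo, G. Henselman-Petrusek, *Interval decomposition of infinite persistence modules over a principal ideal domain and field choice in persistent homology*, arXiv:2511.07614.
- **[Mu]** J. R. Munkres, *Elements of Algebraic Topology*, Addison-Wesley, 1984.
- **[OY]** I. Obayashi, M. Yoshiwaki, *Field choice problem in persistent homology*, Discrete Comput. Geom. 70 (2023); arXiv:1911.11350.
- **[ZC]** A. Zomorodian, G. Carlsson, *Computing persistent homology*, Discrete Comput. Geom. 33 (2005), 249–274.
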